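\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb}

\def\w{\wedge}
\def\dbar{\bar\partial}
\def\C{{\mathbb C}}
\def\Ok{{\mathcal O}}
\def\I{{\mathcal I}}
\def\PM{{\mathcal{PM}}}
\def\codim{{\rm codim\,}}
\def\depth{{\rm depth\,}}
\def\pd{{\rm pd\,}}
\def\Re{{\rm Re\,}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{preremark}{Remark}
\newenvironment{remark}{\begin{preremark}}{\qed\end{preremark}}

\numberwithin{equation}{section}

\title[The residue criterion for strong holomorphicity]{A short proof of the residue criterion for strong holomorphicity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Extending a theorem of Tsikh, Andersson characterized the strongly holomorphic
functions among the meromorphic ones on a pure-dimensional, possibly non-reduced,
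analytic space by means of a residue current. We deduce this criterion from the
Dolbeault--Grothendieck lemma in the ambient space, using neither products of
residue currents nor weighted integral formulas.
\end{abstract}

\maketitle

\section{Introduction}

Let $\I$ be a coherent ideal sheaf in an open set $X\subset\C^n$, with zero set $Z$,
and put $\Ok_Z=\Ok/\I$. We assume that $\I$ has pure codimension $p\ge 1$, that is,
every associated prime of every $\Ok_x/\I_x$ has codimension $p$. We do not assume
that $\I$ is radical. Call a germ $h\in\Ok_x$ a {\it denominator} if it is a
nonzerodivisor in $\Ok_{Z,x}$. By purity this means that $h$ does not vanish
identically on any irreducible component of $Z$ at $x$. A {\it meromorphic function}
$\phi$ on $Z$ is locally a fraction $g/h$, with $g$ holomorphic and $h$ a denominator,
where $g/h=g'/h'$ when $gh'-g'h\in\I$. It is {\it strongly holomorphic} if it is a
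section of $\Ok_Z$, which amounts to $g\in(h)+\I$.

For a reduced complete intersection $Z=\{F_1=\cdots=F_p=0\}$, Tsikh, \cite{Ts}, found
a test for this in terms of the Coleff--Herrera product
$\mu=\dbar(1/F_p)\w\ldots\w\dbar(1/F_1)$:

\smallskip
{\it The strongly holomorphic functions are exactly those meromorphic $\phi$ for
which $\dbar(\phi\mu)=0$.}
\smallskip

Our argument is most easily seen for a hypersurface $\{F=0\}$. The current
$T=\phi\mu$ satisfies $FT=0$ and $hT=g\,\dbar(1/F)$. If $T$ is $\dbar$-closed, we solve
$\dbar S=T$ locally. Then $\Phi=FS$ and $\Psi=g(1/F)-hS$ are $\dbar$-closed, hence
holomorphic, and $g=h\Phi+F\Psi$. So $\Phi$ is a holomorphic extension of $\phi$.

For a general $\I$ one starts from a free resolution
\begin{equation}\label{resol}
0\to \Ok(E_N)\stackrel{f_N}{\longrightarrow}\ldots
\stackrel{f_2}{\longrightarrow}\Ok(E_1)\stackrel{f_1}{\longrightarrow}\Ok(E_0)=\Ok
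\end{equation}
of $\Ok/\I$, where the $E_k$ are trivial bundles with arbitrary Hermitian metrics.
Such a resolution always exists locally. Andersson and Wulcan, \cite{AW1}, attached to
it a residue current $R=\sum R_k$, where $R_k$ is an $E_k$-valued $(0,k)$-current
supported on $Z$. It takes over the role of $\mu$, and $\nabla=f-\dbar$, with
$f=\oplus f_k$, takes over the role of $\dbar$. The product $\phi R$ is a principal
value, see Section~\ref{mult}. We give a new proof of the main result, Theorem~1.1,
of \cite{A}.

\begin{thm}[Andersson]\label{main}
Let $\I$ have pure codimension $p$, let $R$ be the residue current of the resolution
\eqref{resol}, and let $\phi$ be a meromorphic function on $Z$. Then $\phi$ is strongly
holomorphic if and only if $\nabla(\phi R)=0$.
\end{thm}

The substance of the theorem is the ``if'' part. In \cite{A} it is reduced to showing
that $\dbar(1/h)\w R$ has annihilator $(h)+\I$. This is derived from a theorem on
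tensor products of resolutions, whose proof requires constructing products of the
currents of two resolutions and showing that the factors commute. A second proof, for
reduced $Z$, is due to Andersson and Samuelsson, \cite[Theorem~9.1]{AS}. It rests on
their Koppelman formula on $Z$, built from $R$, Hefer morphisms and weights.
Samuelsson Kalm, \cite{SK}, used such formulas to extend the criterion to
differential forms on reduced spaces.

Here we simply repeat the computation for the hypersurface with $\nabla$ in place of
$\dbar$. Locally every $\nabla$-closed current is a holomorphic section plus a
$\nabla$-exact current, and for $\phi R$ that holomorphic section turns out to extend
$\phi$. Once $\phi R$ is known to be well defined, the only analysis needed is the local
solvability of $\dbar$ in $\C^n$.

The tools are not new. Solving a chain of $\dbar$-equations, as in Lemma~\ref{dolb},
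is the standard double complex argument. It is used in \cite[Section~2]{AW1} to prove
ideal membership, and in the proof of \cite[Theorem~1.5]{A2} for the dual of
\eqref{resol}. The induction in Lemma~\ref{welldef} is a shortened form of the one in
\cite[Lemma~3.1]{A}, and goes back to \cite{AW1,AW2}. What we add is the observation
that the double complex argument can be applied to $\phi R$ itself, and that this
proves the theorem. No result from \cite{A} is used.

\begin{remark}
The longer proofs yield more than Theorem~\ref{main}: a general product theorem in
\cite[Theorem~4.1]{A}, and an explicit integral formula for the extension in \cite{AS}.
We do not reprove these.
\end{remark}

\section{Background from residue theory}\label{back}

This section lists the known facts that we use. Let $E=\oplus E_k$. The operator
$\nabla$ acts on $E$-valued $(0,*)$-currents, with the usual sign convention
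$f\dbar=-\dbar f$. Thus $\nabla^2=0$, and $\nabla$ commutes with multiplication by
holomorphic functions.

Denote by $Z_k$ the analytic set where the rank of $f_k$ drops below its generic
value. Then $Z_k\subset Z_1=Z$, and since $\I$ is pure, $\codim Z_k\ge k+1$ for $k>p$,
see \cite[Corollary~20.14]{Eis}. If $h$ is a denominator, then $Z\cap\{h=0\}$ has
codimension at least $p+1$. Using the first estimate for $k>p$ and the second one for
$k\le p$, we get
\begin{equation}\label{codim}
\codim\big(Z_k\cap\{h=0\}\big)\ge k+1,\quad k\ge 1.
\end{equation}

Next we recall the definition of $R$ from \cite[Section~2]{AW1}. Outside $Z_k$ the
pointwise minimal inverse $\sigma_k\colon E_{k-1}\to E_k$ of $f_k$ is smooth, and so is
$\alpha_k=\dbar\sigma_k$. Outside $Z$ put $u_1=\sigma_1$, $u_k=\alpha_ku_{k-1}$ for
$k\ge2$, and $u=\sum u_k$. Since $E_0=\C$, we regard $u$ as an $E$-valued form. The
currents
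$$
U=|f_1|^{2\lambda}u\big|_{\lambda=0},\qquad
R=\dbar|f_1|^{2\lambda}\w u\big|_{\lambda=0}
$$
are defined by analytic continuation from large $\Re\lambda$. By
\cite[Section~2 and Theorem~1.1]{AW1},
\begin{equation}\label{basic}
\nabla U=1-R,\qquad \I R=0.
\end{equation}
In particular $\nabla R=0$. It is immediate from the definition that $R_0=0$ and
\begin{equation}\label{recur}
R_k=\alpha_kR_{k-1}\quad\text{outside } Z_k,\quad k\ge 1.
\end{equation}
For $k=1$ this just says that $R_1$ is supported on $Z$.

The current $R$ belongs to the sheaf $\PM$ of pseudomeromorphic currents from
\cite{AW2}, which is stable under sums and under multiplication by smooth forms. We
need two properties of $\PM$, Proposition~2.1 and Corollary~2.4 in \cite{AW2}.

\begin{prop}\label{pm}
Let $T$ be a pseudomeromorphic $(0,k)$-current.

\smallskip
\noindent (i) If $h$ is holomorphic, then $(|h|^{2\lambda}/h)T$, defined for large
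$\Re\lambda$, continues analytically to $\Re\lambda>-\epsilon$. Its value at
$\lambda=0$, written $(1/h)T$, is a pseudomeromorphic $(0,k)$-current.

\smallskip
\noindent (ii) If $T$ is supported on an analytic set of codimension greater than $k$,
then $T=0$.
\end{prop}

Where $h\neq0$, the current $(1/h)T$ is of course the ordinary product.

Finally we need the Dolbeault--Grothendieck lemma for currents, see
\cite[Chapter~I, \S3]{Dem}: a $\dbar$-closed $(0,q)$-current in an open subset of $\C^n$
is a holomorphic function if $q=0$, and is locally $\dbar$-exact if $q>0$.

\section{Meromorphic multiples of $R$}\label{mult}

As in \cite{A}, one defines $\phi R=g(1/h)R$ for $\phi=g/h$. For the statement of
Theorem~\ref{main} to make sense, this must not depend on the chosen fraction.

\begin{lma}\label{welldef}
If $g/h=g'/h'$ as germs of meromorphic functions on $Z$, then $g(1/h)R=g'(1/h')R$.
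\end{lma}

\begin{proof}
Let $T=g(1/h)R-g'(1/h')R$, and let $T_k$ be its $E_k$-valued component. This is a
pseudomeromorphic $(0,k)$-current, and $T_0=0$. Where $hh'\ne0$ we have
$T=(gh'-g'h)R/hh'$, which vanishes since $\I R=0$. Multiplying \eqref{recur} by
$g|h|^{2\lambda}/h-g'|h'|^{2\lambda}/h'$ and continuing to $\lambda=0$, we find that
$T_k=\alpha_kT_{k-1}$ outside $Z_k$.

So if $T_{k-1}=0$, then $T_k$ is supported on $Z_k\cap\{hh'=0\}$. As $hh'$ is a
denominator, \eqref{codim} and Proposition~\ref{pm}~(ii) give $T_k=0$. Hence $T=0$ by
induction.
\end{proof}

In particular, if $\phi=\Phi/1$ with $\Phi$ holomorphic, then $\phi R$ is the ordinary
product $\Phi R$. For any $\phi=g/h$, the lemma applied to $hg/h=g/1$ shows that
\begin{equation}\label{clear}
h(\phi R)=gR.
\end{equation}

\section{Proof of the criterion}

In this section all functions and currents are germs at a fixed point of $Z$.

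\begin{lma}\label{dolb}
Let $T$ be an $E$-valued $(0,*)$-current such that $\nabla T$ has bidegree $(0,0)$. Then
$T=\Phi+\nabla W$ for some $\Phi\in\Ok(E)$ and some $E$-valued $(0,*)$-current $W$.
\end{lma}

\begin{proof}
Assume that $T$ has no component of degree greater than $q$ in $d\bar z$, and let $T'$
be its component of bidegree $(0,q)$. We use induction on $q$. Since $f$ preserves
bidegree, $-\dbar T'$ is the $(0,q+1)$-component of $\nabla T$, and so $\dbar T'=0$.
If $q=0$, then $T=T'$ is holomorphic. If $q>0$, then $T'=\dbar S$ for a
$(0,q-1)$-current $S$. The current
$$
T+\nabla S=(T-T')+fS
$$
has degree at most $q-1$ in $d\bar z$, and has the same image under $\nabla$ as $T$.
Thus the induction hypothesis applies to it, and the claim follows for $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\phi=\Phi/1$ with $\Phi$ holomorphic, then
$\nabla(\phi R)=\nabla(\Phi R)=\Phi\nabla R=0$.

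Conversely, let $\phi=g/h$ and suppose that $\nabla(\phi R)=0$. By Lemma~\ref{dolb} we
can write $\phi R=\Phi+\nabla W$ with $\Phi\in\Ok(E)$. From \eqref{basic} and
\eqref{clear} we get
$$
\nabla(gU+hW)=(g-gR)+h(\phi R-\Phi)=g-h\Phi.
$$
The right hand side has bidegree $(0,0)$, so Lemma~\ref{dolb} applies again and gives
$gU+hW=\Psi+\nabla W'$ with $\Psi\in\Ok(E)$. Hence $g-h\Phi=\nabla\Psi=f\Psi$. The
$E_0$-component of this equality is
$$
g=h\Phi_0+f_1\Psi_1,
$$
where $\Phi_0\in\Ok$ and $\Psi_1\in\Ok(E_1)$ are components of $\Phi$ and $\Psi$.
Since $f_1\Psi_1\in\I$, the holomorphic function $\Phi_0$ represents $\phi$.
\end{proof}

\begin{remark}
The current $\dbar(1/h)\w R$ is defined by the Leibniz rule, and so it equals
$-\nabla((1/h)R)$. Therefore $g$ annihilates it precisely when $\nabla((g/h)R)=0$,
that is, when $g\in(h)+\I$. This is Theorem~3.2 of \cite{A}, which there is the key step
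towards Theorem~\ref{main} and here is a consequence of it.
\end{remark}

\begin{remark}
Purity was needed only for \eqref{codim}. In fact, \eqref{codim} holds for any coherent
ideal sheaf $\I$ of positive codimension, provided that $h$ is a nonzerodivisor in
$\Ok_{Z,x}$. To see this, let $\mathfrak p\subset\Ok_x$ be the prime ideal of an
irreducible component of $Z_k\cap\{h=0\}$ at $x$, and let
$M=(\Ok_x/\I_x)_{\mathfrak p}$. If $r$ is the generic rank of $f_k$, then all
$r\times r$ minors of $f_k$ lie in $\mathfrak p$. Thus the cokernel of $f_k$ is not free
at $\mathfrak p$, so $\pd M\ge k$. Moreover $\depth M\ge1$, because $h\in\mathfrak p$
is a nonzerodivisor on $M$. The Auslander--Buchsbaum formula,
\cite[Theorem~19.9]{Eis}, now gives
$$
\codim\mathfrak p=\pd M+\depth M\ge k+1.
$$
Hence, with nonzerodivisors as denominators, Theorem~\ref{main} and its proof remain
valid without the purity assumption.
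\end{remark}

\def\listing#1#2#3{{\sc #1}:\ {\it #2},\ #3.}

\end{document}
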